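\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Two fifths is the best constant in the Bondy--Locke theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct 3-connected graphs on $n$ vertices that have a Hamilton path but no cycle longer than $(2/5+o(1))n$. This matches a lower bound of Bondy and Locke from 1981, and so determines how short a longest cycle of a 3-connected graph can be relative to a longest path.
\end{abstract}

\section{Introduction}

For a graph $G$, let $p(G)$ be the length of a longest path of $G$ and let $c(G)$, the \emph{circumference} of $G$, be the length of a longest cycle. Deleting an edge from a cycle shows that $p(G)\ge c(G)-1$. An inequality in the other direction requires some connectivity, and for $k\ge 2$ we set
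\[
f(k):=\inf\left\{\frac{c(G)}{p(G)}: G\text{ is $k$-connected}\right\}.
\]

The comparison of these two parameters began in 1952 with Dirac~\cite{dirac}, who showed that 2-connected graphs satisfy $c(G)=\Omega(\sqrt{p(G)})$. This order of magnitude is best possible, so $f(2)=0$. In 1981, Bondy and Locke proved that one more unit of connectivity makes the relation linear.

\begin{theorem}[\cite{bondylocke}]\label{thm:BL}
Every 3-connected graph $G$ satisfies $c(G)\ge \frac25\,p(G)$.
\end{theorem}

They also obtained the constant $2/3$ for 3-connected cubic graphs. A year later, Locke~\cite{locke} extended Theorem~\ref{thm:BL} by showing that $f(k)\ge \frac{2k-4}{3k-4}$ for every $k\ge3$.

Theorem~\ref{thm:BL} has become a standard way of passing from long paths to long cycles. Shapira and Thomas~\cite{shapirathomas} used it to bound the circumference of colour-critical graphs, and it appears in work on the Lov\'asz conjecture for vertex-transitive graphs (see e.g.~\cite{bcps}). Recently, Ma, Ning and Zhao~\cite{mnz} proved a local version of it on the way to their linear bound for the intersection of two longest cycles.

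The true value of the constant, however, has remained unknown. The best earlier upper bound of which we are aware is $f(k)\le\frac{k-2}{k-1}$ (see~\cite{bondylocke,locke}), which for $k=3$ leaves a gap between $2/5$ and $1/2$.

\begin{question}\label{q:main}
What is the value of $f(3)$?
\end{question}

We answer this question by showing that the constant in Theorem~\ref{thm:BL} cannot be improved.

\begin{theorem}\label{thm:main}
We have $f(3)=2/5$.
\end{theorem}

Our construction gives more. It works for every connectivity, the long path can be taken to be spanning, the minimum degree is large, and cycles may be replaced with subdivisions of any fixed 2-connected graph. Recall that an \emph{$H$-subdivision} arises from a graph $H$ by turning its edges into internally disjoint paths, and that the original vertices of $H$ are its \emph{branch vertices}. Thus the cycles are the $K_3$-subdivisions.

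\begin{theorem}\label{thm:general}
For every $k\ge 3$ and every 2-connected graph $H$ there is a constant $C>0$ with the following property. For infinitely many $n$, there is a $k$-connected $n$-vertex graph that has a Hamilton path and minimum degree at least $n^{1/4}/C$, and in which every $H$-subdivision has at most
\[
\frac{3k-7}{3k-4}\,n+Cn^{3/4}
\]
vertices.
\end{theorem}

Taking $H=K_3$ we get
\[
f(k)\le \frac{3k-7}{3k-4}<\frac{k-2}{k-1}\qquad\text{for every }k\ge3.
\]
For $k=3$, this and Theorem~\ref{thm:BL} give Theorem~\ref{thm:main}.

Our construction loosely resembles the method by which Kontogeorgiou, Pavez-Sign\'e, Stein, Taruni and Trujillo-Negrete~\cite{separating} separate edges with subdivisions. They link many different cycles to one fixed subgraph, and they treat whatever lies behind a 2-separator of a Tutte decomposition as a virtual edge, to be expanded later into a real path. We build graphs instead of analysing them. First, we take a graph with many nested 2-separators and link all of its pieces to the same few \emph{hubs}. This raises the connectivity, but any one cycle can visit each hub only once. Next, we chain such graphs into \emph{cables}. For $k=3$ a cable behaves like a long virtual edge, although it creates no 2-separator: one path can run through all of it, while two disjoint paths running through it miss nearly everything. Finally, we let the Hamilton path traverse each cable backwards, so that a cycle can cover a cable only at the expense of a hub elsewhere.

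The ladders from which we start are the classical examples for Dirac's bound, and raising connectivity with universal vertices is a familiar device. In particular, a 3-connected graph in which long routes depend on a single vertex appears in~\cite[Section~4]{shapirathomas}. The new ingredients are the cables and the way in which they are attached.

We finish with some consequences for subdivisions and a few open questions.

\section{Proofs}

All graphs are finite and simple. We write $|G|$ for the number of vertices of $G$, and $[r]$ for $\{1,\dots,r\}$. Let $A$ and $D$ be subgraphs of the same graph, with $A$ induced. We say that $D$ is \emph{thin on $A$} if every vertex of $D$ in $A$ has degree two in $D$ and no cycle of $D$ lies entirely in $A$. This includes the case in which $D$ avoids $A$.

Throughout this section $k\ge3$ and $H$ are fixed, and $r\ge k$ is a large integer. Constants hidden in the asymptotic notation depend only on $k$ and $H$.

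\subsection{Proof of Theorem~\ref{thm:general}}

Let $s\ge r$. An \emph{$s$-ladder} consists of $r$ disjoint cliques $R_1,\dots,R_r$ of order $s$, with two distinct vertices $x_i,y_i$ chosen in each $R_i$, together with the edges $x_ix_{i+1}$ and $y_iy_{i+1}$ for $i\in[r-1]$. It has $rs$ vertices, and we call $x_1$ and $y_1$ its \emph{feet}.

\begin{definition}\label{def:cell}
Let $1\le q<r\le s$. A \emph{$(q,s)$-cell} is obtained from the disjoint union of a clique of order $r$ (the \emph{core}), $2q$ copies of the $s$-ladder, and $q$ further vertices (the \emph{hubs}), by joining
\begin{itemize}
\item both feet of every ladder to every vertex of the core;
\item every hub to every other vertex of the cell.
\end{itemize}
Two distinct vertices of the core are designated as the \emph{entry} and the \emph{exit} of the cell.
\end{definition}

Whenever a cell is part of a larger graph, it will be an induced subgraph, and only its hubs and core vertices will have neighbours outside it. The third part of the next lemma says that each edge leaving a cell at a hub costs a thin subgraph almost a whole ladder.

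\begin{lemma}\label{lem:cell}
Every $(q,s)$-cell $A$ has the following properties.
\begin{enumerate}
\item[(i)] $A$ is $(q+2)$-connected.
\item[(ii)] $A$ has a Hamilton path from its entry to its exit.
\item[(iii)] If $D$ is thin on $A$ and at least $m$ edges of $D$ join hubs of $A$ to vertices outside $A$, then
\[
|D\cap A|\le (2q-m)rs+8qs.
\]
\end{enumerate}
\end{lemma}

Set $W:=2r^3$. A \emph{big cell} is a $(k-1,2r^2)$-cell, so each of its $2k-2$ ladders has $W$ vertices. A \emph{small cell} is a $(k-2,r)$-cell.

\begin{definition}\label{def:cable}
A \emph{cable} is obtained from $r$ disjoint small cells $S_1,\dots,S_r$ by joining, for each $j\in[r-1]$, the exit of $S_j$ to the entry of $S_{j+1}$ and every hub of $S_j$ to every hub of $S_{j+1}$.
\end{definition}

A cable has $(k-2)W+O(r^2)$ vertices. Whenever a cable is part of a larger graph, it will be an induced subgraph, and only the cores of $S_1$ and $S_r$ will have neighbours outside it.

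\begin{lemma}\label{lem:cable}
Let $Z$ be a cable with cells $S_1,\dots,S_r$, and let $D$ be thin on $Z$. If $D$ has an even number of edges between $S_j$ and $S_{j+1}$ for every $j\in[r-1]$, then
\[
|D\cap Z|\le (k-3)W+O(r^2).
\]
\end{lemma}

Both lemmas are proved in Section~\ref{sec:lemmas}. Let us first see how they give the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take disjoint big cells $B_0,\dots,B_r$ and cables $Z_1,\dots,Z_r$. For each $i\in[r]$, writing $S_1,\dots,S_r$ for the cells of $Z_i$, we add
\begin{itemize}
\item an edge $e_i$ from the exit of $B_{i-1}$ to the entry of $S_1$;
\item an edge $e_i'$ from the exit of $S_r$ to the entry of $B_i$;
\item all edges between the hubs of $B_{i-1}$ and the core of $S_r$;
\item all edges between the hubs of $B_i$ and the core of $S_1$.
\end{itemize}
Note that the hubs and the core of a big cell are attached to opposite ends of the cable; see Figure~\ref{fig:period}. Let $G$ be the resulting graph and let $n:=|G|$. Then
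\begin{equation}\label{eq:order}
n=(3k-4)rW+O(r^3)=\Theta(r^4).
\end{equation}
Every vertex lies in a clique of order at least $r$, so $G$ has minimum degree $\Omega(n^{1/4})$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  bigcell/.style={draw,rounded corners,minimum width=1.4cm,minimum height=1.4cm},
  smallcell/.style={draw,rounded corners,minimum width=1cm,minimum height=.8cm},
  hubs/.style={line width=3pt,gray!60}]
\node[bigcell] (L) at (0,0) {$B_{i-1}$};
\node[smallcell] (a) at (2.7,0) {$S_r$};
\node[smallcell] (b) at (4.4,0) {$S_{r-1}$};
\node (c) at (6,0) {$\cdots$};
\node[smallcell] (d) at (7.6,0) {$S_2$};
\node[smallcell] (e) at (9.3,0) {$S_1$};
\node[bigcell] (R) at (12,0) {$B_i$};
\draw[hubs] (L)--(a);
\draw[hubs] (e)--(R);
\foreach \x/\y in {a/b,b/c,c/d,d/e}{
  \draw[hubs] ([yshift=-4pt]\x.east)--([yshift=-4pt]\y.west);
  \draw[<-] ([yshift=4pt]\x.east)--([yshift=4pt]\y.west);}
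\draw[->] (L.north) to[bend left=18] node[above]{$e_i$} (e.north);
\draw[->] (a.south) to[bend right=18] node[below]{$e_i'$} (R.south);
\end{tikzpicture}
\caption{The cable $Z_i$ and the two neighbouring big cells. The arrows are the threads, directed along the Hamilton path. Each grey line is a set of edges incident with hubs.}
\label{fig:period}
\end{figure}

We call the edges from the exit of one cell to the entry of another \emph{threads}. The threads form a matching whose vertices lie in cores. Together with the paths given by Lemma~\ref{lem:cell}(ii), they form a Hamilton path of $G$.

Next we check that $G$ is $k$-connected. Let $X$ be a set of at most $k-1$ vertices. By Lemma~\ref{lem:cell}(i), every cell remains connected when $X$ is deleted, and since $r\ge k$, every core has a vertex outside $X$. It therefore suffices to fix $i\in[r]$ and show that what remains of the cells
\begin{equation}\label{eq:list}
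B_{i-1},S_1,\dots,S_r,B_i
\end{equation}
lies in one component of $G-X$, where $S_1,\dots,S_r$ are the cells of $Z_i$. There are three cases.
\begin{itemize}
\item Suppose that each cell in \eqref{eq:list} has a hub outside $X$. Then $G-X$ has an edge between any two consecutive cells of the sequence $B_{i-1},S_r,\dots,S_1,B_i$.
\item Suppose that $X$ contains all $k-1$ hubs of $B_{i-1}$ or of $B_i$. Then $X$ contains no other vertex, so $G-X$ has a thread between any two consecutive cells of \eqref{eq:list}.
\item Otherwise, $X$ consists of the $k-2$ hubs of a small cell and at most one more vertex. Hence $X$ meets at most one thread, and the remaining threads split \eqref{eq:list} into at most two connected intervals. Both big cells have a hub outside $X$, so $G-X$ has an edge between $B_{i-1}$ and $S_r$ and an edge between $S_1$ and $B_i$. If there are two intervals, one of these edges joins them.
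\end{itemize}

We now bound the order of an $H$-subdivision $D\subseteq G$. Note that $D$ is 2-connected. Call $B_0,Z_1,B_1,\dots,Z_r,B_r$, in this order, the \emph{sections} of $G$. An edge between distinct sections always joins consecutive ones, so the sections met by $D$ form an interval. We say that a section is \emph{regular} if it belongs to this interval, is neither its first nor its last member, and contains no branch vertex of $D$. At most $|H|+2$ of the sections met by $D$ are not regular. Moreover, $D$ is thin on every regular section. Indeed, its vertices there have degree two, so a cycle of $D$ inside that section would be a component of $D$, whereas $D$ is connected and meets other sections too.

For $i\in[r]$, let $\alpha_i$ be the number of edges of $D$ between $Z_i$ and the hubs of $B_{i-1}$, and let $\beta_i$ be the number between $Z_i$ and the hubs of $B_i$. By Lemma~\ref{lem:cell}(iii), every regular big cell $B_i$ satisfies
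\begin{equation}\label{eq:big}
|D\cap B_i|\le (k-1-\beta_i)W+(k-1-\alpha_{i+1})W+O(r^2).
\end{equation}
Let $I$ be the set of indices $i\in[r]$ for which $B_{i-1}$, $Z_i$ and $B_i$ are all regular, and put
\[
t_i:=(2k-2-\alpha_i-\beta_i)W+|D\cap Z_i|\qquad\text{for }i\in I.
\]
We sum \eqref{eq:big} over the regular big cells, assigning its first term to the index $i$ and its second term to the index $i+1$. Only $O(1)$ terms are assigned to indices outside $I$, and each of them is at most $kW$. Also, $D$ meets only $O(1)$ big cells that are not regular and only $O(1)$ cables $Z_i$ with $i\notin I$, and each of these has $O(r^3)$ vertices. Therefore
\begin{equation}\label{eq:sum}
|D|\le\sum_{i\in I}t_i+O(r^3).
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
t_i\le(3k-7)W+O(r^2)\qquad\text{for every }i\in I.
\end{equation}
If $\alpha_i+\beta_i\ge3$, then the trivial bound $|D\cap Z_i|\le|Z_i|$ gives
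\[
t_i\le(2k-5)W+(k-2)W+O(r^2),
\]
as required. So assume that $\alpha_i+\beta_i\le2$.

The edges between $B_{i-1}$ and $Z_i$ form an edge cut of $G$, and $D$ has vertices on both sides of it. As $D$ is 2-connected, it contains at least two edges of this cut. The only edge of the cut that is not incident with a hub of $B_{i-1}$ is $e_i$. Hence $\alpha_i\ge1$, and if $\alpha_i=1$ then $e_i\in E(D)$. The same argument for the cut between $Z_i$ and $B_i$ gives $\beta_i\ge1$. We conclude that $\alpha_i=\beta_i=1$ and $e_i\in E(D)$.

Let $S_1,\dots,S_r$ be the cells of $Z_i$ and let $j\in[r-1]$. All vertices of $D$ in $S_1\cup\dots\cup S_j$ have degree two, so an even number of edges of $D$ leave this set. These edges are $e_i$, the single edge counted by $\beta_i$, and the edges of $D$ between $S_j$ and $S_{j+1}$. So there is an even number of edges of the last kind. Lemma~\ref{lem:cable} now gives
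\[
t_i\le(2k-4)W+(k-3)W+O(r^2),
\]
which proves \eqref{eq:claim}.

Since $|I|\le r$, it follows from \eqref{eq:order}, \eqref{eq:sum} and \eqref{eq:claim} that
\[
|D|\le(3k-7)rW+O(r^3)=\frac{3k-7}{3k-4}\,n+O(n^{3/4}).
\]
As $r$ can be arbitrarily large, the theorem follows.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:cell} and~\ref{lem:cable}}\label{sec:lemmas}

The point of a ladder is that a path with one end inside it can cover all of it, whereas a path that enters and leaves through the feet covers very little.

\begin{proof}[Proof of Lemma~\ref{lem:cell}]
The core and the ladders are 2-connected, and each ladder is joined to the core by two disjoint edges. So the cell without its hubs is 2-connected. Adding a vertex adjacent to all others raises the connectivity by one, which proves (i).

Each ladder has a Hamilton path that starts at a foot: traverse $R_1$ from $x_1$ to $y_1$, then $R_2$ from $y_2$ to $x_2$, and so on. Let $u_1,\dots,u_q$ be the hubs and $L_1,\dots,L_{2q}$ the ladders of $A$. Since $r>q$, we may choose distinct core vertices $z_0,\dots,z_q$ such that $z_q$ is the exit and some path in the core from the entry to $z_0$ (possibly a single vertex) covers exactly the core vertices other than $z_1,\dots,z_q$. Start with this path. Then, for $a=1,\dots,q$ in turn, go from $z_{a-1}$ to a foot of $L_{2a-1}$, cover that ladder, move to $u_a$, cover $L_{2a}$ finishing at a foot, and move to $z_a$. The steps at $u_a$ are possible because $u_a$ is adjacent to all other vertices of $A$. This proves (ii).

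For (iii), call a ladder \emph{served} if an edge of $D$ joins it to a hub. Each hub is incident with at most two edges of $D$, so at most $2q-m$ ladders are served. These contain at most $(2q-m)rs$ vertices.

Let $L$ be a ladder that is not served, with cliques $R_1,\dots,R_r$, and write $Y_i:=V(R_i)\setminus\{x_i,y_i\}$. We claim that $D$ meets at most one of the sets $Y_i$. Suppose that it meets both $Y_i$ and $Y_j$, where $i<j$, and let $Y':=V(R_{i+1})\cup\dots\cup V(R_r)$. Neither $Y_i$ nor $Y'$ contains a foot, and $L$ is not served. Hence every edge of $D$ that leaves $Y_i$ or $Y'$ ends at $x_i$ or $y_i$.

Start at a vertex of $D$ in $Y_i$ and follow $D$ in both directions until it leaves $Y_i$. Since $D$ is thin on $A$, this cannot close a cycle, so we obtain a path from $x_i$ to $y_i$ whose interior is non-empty and lies in $Y_i$. In the same way we obtain such a path with interior in $Y'$. The union of the two paths is a cycle of $D$ in $A$, a contradiction.

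It follows that $|D\cap L|\le 2r+s\le3s$. Adding the core and the hubs, we get
\[
|D\cap A|\le(2q-m)rs+2q\cdot3s+r+q\le(2q-m)rs+8qs.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cable}]
Let $J$ be the set of indices $j\in[r-1]$ such that $D$ has no edge between $S_j$ and $S_{j+1}$. If $j\in[r-1]\setminus J$, then $D$ has at least two edges between these cells. At most one of them joins the exit of $S_j$ to the entry of $S_{j+1}$, so at least one joins two hubs.

Call the cells $S_1$ and $S_r$ \emph{exceptional}. If $J\ne\emptyset$, let $a:=\min J$ and $b:=\max J$, and call $S_a$ and $S_{b+1}$ exceptional as well. In that case $D$ avoids every cell $S_j$ with $a<j\le b$. Indeed, no edge of $D$ leaves the union of these cells, so the part of $D$ inside it is 2-regular, and it contains no cycle because $D$ is thin on $Z$.

Thus, if $S_j$ is not exceptional, then either $D$ avoids $S_j$ or $j-1,j\in[r-1]\setminus J$. In the second case at least two edges of $D$ join hubs of $S_j$ to other cells. By Lemma~\ref{lem:cell}(iii) with $q=k-2$ and $s=r$, in both cases we have
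\[
|D\cap S_j|\le(2k-6)r^2+8kr.
\]
There are at most four exceptional cells, each with $O(r^2)$ vertices. Hence
\[
|D\cap Z|\le(2k-6)r^3+O(r^2)=(k-3)W+O(r^2).\qedhere
\]
\end{proof}

\section{Other relative lengths}

Here we record what Theorem~\ref{thm:general} says about some variants of Question~\ref{q:main}, and what it leaves open.

\subsection{Subdivisions}

For $H=K_4$, the bound of Theorem~\ref{thm:general} is again attained in 3-connected graphs. The argument is standard: we attach three disjoint paths to a cycle, as in~\cite{separating}, or two crossing chords, as in~\cite{botlernaia}.

\begin{corollary}
Every 3-connected graph $G$ contains a $K_4$-subdivision with at least $\frac25\,p(G)$ vertices, and the constant $2/5$ is best possible.
\end{corollary}

\begin{proof}
Let $Q$ be a longest cycle of $G$. By Theorem~\ref{thm:BL}, it is enough to extend $Q$ to a $K_4$-subdivision. If some vertex $v$ lies outside $Q$, then Menger's theorem gives three paths from $v$ to $Q$ that pairwise share only $v$ and meet $Q$ only in their last vertices, and we add these to $Q$. Otherwise $Q$ is a Hamilton cycle. A cycle with pairwise non-crossing chords has a vertex of degree two, so $Q$ has two crossing chords, and we add these. The constant is best possible by Theorem~\ref{thm:general} with $k=3$ and $H=K_4$.
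\end{proof}

For larger $H$, some further assumption is needed for an $H$-subdivision to exist at all. Theorem~\ref{thm:general} shows that no constant lower bound on the minimum degree can raise the ratio above $2/5$.

\begin{question}
Let $H$ be 2-connected and let $\varepsilon>0$. Does every 3-connected graph $G$ of sufficiently large minimum degree contain an $H$-subdivision with at least $(2/5-\varepsilon)p(G)$ vertices?
\end{question}

\subsection{Other classes of graphs}

For $k\ge4$ we have not determined $f(k)$. In the first of these cases, Locke's bound and Theorem~\ref{thm:general} give $1/2\le f(4)\le5/8$.

\begin{question}
Is $f(k)=\frac{3k-7}{3k-4}$ for every $k\ge4$?
\end{question}

Finally, our graphs are not planar, and their hubs have unbounded degree. In particular, they say nothing about the constant $2/3$ of Bondy and Locke for cubic graphs.

\begin{question}
What is the infimum of $c(G)/p(G)$ over 3-connected planar graphs, and over 3-connected graphs of a given maximum degree?
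\end{question}

\begin{thebibliography}{9}

\bibitem{bondylocke}
J.~A. Bondy and S.~C. Locke, Relative lengths of paths and cycles in 3-connected graphs, \emph{Discrete Math.} 33 (1981), 111--122.

\bibitem{botlernaia}
F.~Botler and T.~Naia, Separating the edges of a graph by cycles and by subdivisions of $K_4$, arXiv:2407.02102 (2024).

\bibitem{bcps}
M.~Buci\'c, M.~Christoph, A.~Pokrovskiy and R.~Steiner, Towards the Lov\'asz conjecture via sublinear expanders, arXiv:2606.09742 (2026).

\bibitem{dirac}
G.~A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} 2 (1952), 69--81.

\bibitem{separating}
G.~Kontogeorgiou, M.~Pavez-Sign\'e, M.~Stein, S~Taruni and A.~Trujillo-Negrete, Separating edges by linearly many subdivisions, arXiv:2506.14011 (2025).

\bibitem{locke}
S.~C. Locke, Relative lengths of paths and cycles in $k$-connected graphs, \emph{J. Combin. Theory Ser. B} 32 (1982), 206--222.

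\bibitem{mnz}
J.~Ma, B.~Ning and Z.~Zhao, Longest cycles intersect linearly in highly connected graphs, arXiv:2609.20724 (2026).

\bibitem{shapirathomas}
A.~Shapira and R.~Thomas, Color-critical graphs have logarithmic circumference, \emph{Adv. Math.} 227 (2011), 2309--2326.

\end{thebibliography}

\end{document}
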